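\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Le}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\inter}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title[The diagonal tube determines a $CAT(0)$ metric]{A short proof that the diagonal tube determines the metric of a $CAT(0)$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Andreev's theorem: if a $CAT(0)$-space is locally compact, geodesically complete and connected at infinity, then every bijection of it that preserves one distance in both directions is an isometry. We show that two metrics with a common diagonal tube have the same segments and the same spheres, and hence the same midpoints. The only geometric tools are convexity of the metric and the Hopf--Rinow and flat strip theorems.
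\end{abstract}

\maketitle

\section*{Introduction}

In negative curvature, isometries can be recognized by their action on balls of a single radius. This is a result of V.~N.~Berestovski\u\i\ \cite{Ber}.

\begin{theor}[Berestovski\u\i]
Suppose that $\kappa<0$, $r>0$, and $X$ is a locally compact geodesically complete $CAT(\kappa)$-space with path connected spheres. A bijection of $X$ that permutes the closed balls of radius $r$ is an isometry.
\end{theor}

His proof reconstructs the metric $d$ from the \emph{diagonal tube}
\[V:=\{(x,y)\in X\times X \mid d(x,y)\le r\}.\]
We write $\partial V$ and $\inter V$ for the sets defined in the same way by $d(x,y)=r$ and by $d(x,y)<r$. Berestovski\u\i\ asked what happens for $\kappa=0$. The purpose of this paper is to give a simpler proof of the answer found by P.~D.~Andreev \cite{A1,A2}.

\begin{Th}[Andreev]\label{main}
Let $(X,d)$ be a $CAT(0)$-space that is locally compact, geodesically complete and connected at infinity, and let $V$ be its diagonal tube for some $r>0$. For a bijection $f\colon X\to X$ and $\phi:=f\times f$, the following are equivalent:
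\begin{enumerate}
\item $\phi(V)=V$;
\item $\phi(\partial V)=\partial V$;
\item $\phi(\inter V)=\inter V$;
\item $f$ is an isometry.
\end{enumerate}
\end{Th}

\begin{remark}
A space is \emph{connected at infinity} if the complements of its metric balls are path connected. We use only that complements of closed balls are connected. This also holds if the definition is read with open balls, because the complement of a closed ball is an increasing union of complements of open balls.
\end{remark}

As in \cite{Ber,A1}, the theorem is deduced from a statement about two metrics on one set. The second metric is not assumed to be connected at infinity, nor to induce the same topology as the first.

\begin{Th}[Andreev]\label{tube}
Let $(X,d)$ and $r$ be as in Theorem~\ref{main}, and let $d'$ be any locally compact geodesically complete $CAT(0)$ metric on the set $X$. Each of the following conditions is equivalent to the equality $d'=d$:
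\begin{enumerate}
\item $d(x,y)\le r\Leftrightarrow d'(x,y)\le r$ for all $x,y\in X$;
\item $d(x,y)= r\Leftrightarrow d'(x,y)= r$ for all $x,y\in X$;
\item $d(x,y)< r\Leftrightarrow d'(x,y)< r$ for all $x,y\in X$.
\end{enumerate}
\end{Th}

To obtain Theorem~\ref{main}, put $d'(x,y):=d(f(x),f(y))$. Then $(X,d')$ is isometric to $(X,d)$, conditions (1)--(3) of the two theorems match, and $d'=d$ says that $f$ is an isometry. Rescaling both metrics, we take $r=1$ throughout.

Andreev first treated spaces without branching geodesics \cite{A0}. His general proof \cite{A1} measures distances along each line separately. On a line bounding a flat strip he locates the rational points by configurations called tapes, and he carries the result to asymptotic lines along horospheres. For the remaining lines he produces small translations from quadruples of lines called scissors. Most of the work lies in showing that scissors exist and that their displacement is continuous. This involves shadows, the Tits metric, spaces of directions and a fixed point argument. The later paper \cite{A3} adapts the method to Busemann spaces, with further types of lines to distinguish.

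Our proof uses neither the boundary at infinity nor any of these constructions. It has two steps.
\begin{itemize}
\item \emph{The metrics have the same segments.} Only lines bounding flat strips need attention, and for them one rhombus does the work of the tapes.
\item \emph{The metrics have the same spheres.} Radial projection onto a $d$-sphere turns out to be a nearest point projection for $d'$. This forces the $d'$-distance from the centre to be constant on the sphere.
\end{itemize}
Segments and spheres determine midpoints, and the theorem follows.

The second step is the main new point. It was suggested by Weyl's theorem \cite{W} that Riemannian metrics which are both projectively and conformally equivalent are proportional, although that theorem is not used. The first step builds on earlier ideas. The use of $r$-sequences, and the fact that they detect lines without parallels, go back to \cite{Ber}, where the topology is also recovered, by means of horoballs. The descriptions by balls in Lemma~\ref{easy} are those of \cite{A1}. So is the statement of Theorem~\ref{strip}, and our rhombus can be viewed as a small piece of a tape. Counterparts in normed spaces of the estimate $|d-d'|<1$ and of the midpoint argument occur in \cite{RS} and \cite{BB}. Everything we need from these sources is proved below.

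The subject belongs to A.~D.~Aleksandrov's problem of deciding when a map preserving one distance must be an isometry. The Euclidean case is the theorem of Beckman and Quarles \cite{BQ}. See \cite{MS} for Riemannian manifolds, and \cite{PSZ} for an application of Andreev's results to hyperbolic models of $CAT(0)$-spaces.

There are three sections. Section~1 shows that the two metrics share their topology and their integer distances. Section~2 recovers the segments. Section~3 recovers the spheres and completes the proof. Two final remarks show that the same argument gives the theorem of \cite{A3}, and that local compactness can be dropped from Theorem~\ref{main}.

\section{Preliminaries}

\subsection{$CAT(0)$-spaces}

As in \cite{A1}, $CAT(0)$-spaces are complete by definition. We discard the trivial case in which $X$ is a point. The symbols $B(x,s)$, $\cB(x,s)$ and $S(x,s)$ denote the open ball, the closed ball and the sphere of the metric $d$. A \emph{line} is an isometric embedding of $\R$, or its image. It \emph{bounds a flat strip} if it is a boundary line of a subset isometric to a Euclidean strip $\R\times[0,w]$ with $w>0$.

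The following standard facts apply to both $d$ and $d'$.

\begin{itemize}
\item \emph{Geodesics} \cite[II.1.4]{BH}. Two points $x,y$ are joined by a unique segment $[xy]$, and local geodesics are minimizing. By geodesic completeness, any two points therefore lie on a line.
\item \emph{Convexity} \cite[II.2.2]{BH}. The distance between two affinely parametrized segments is a convex function of the parameter. In particular, the distance from a point is convex along segments. Also, if $x_\lambda\in[zx]$ and $y_\lambda\in[zy]$ lie at the fraction $\lambda$ of the way from $z$, then
\begin{equation}\label{conv}
d(x_\lambda,y_\lambda)\le\lambda\, d(x,y).
\end{equation}
\item \emph{Flat strip theorem} \cite[II.2.13]{BH}. If $c_1,c_2$ are lines and $d(c_1(t),c_2(t))$ is bounded, then they have the same image or bound a flat strip.
\item \emph{Hopf--Rinow theorem} \cite[I.3.7]{BH}. In a complete locally compact geodesic space, closed bounded sets are compact.
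\end{itemize}

For $s>0$, the \emph{radial projection} $\pi\colon X\setminus\cB(p,s)\to S(p,s)$ sends $z$ to the point of $[pz]$ at distance $s$ from $p$. It is continuous by \eqref{conv} and surjective by geodesic completeness. Hence the spheres of $d$ are connected.

\subsection{The diagonal tube and the topology}

Here (1), (2), (3) are the conditions of Theorem~\ref{tube}.

\begin{Le}\label{easy}
Condition $(3)$ implies $(1)$, and $(1)$ implies $(2)$.
\end{Le}

\begin{proof}
The following descriptions are valid for either metric.

The ball $B(x,2)$ is the union of the balls $B(z,1)$ with $z\in B(x,1)$. Extending $[xy]$ beyond $y$, we see that $d(x,y)\le1$ if and only if $B(y,1)\subset B(x,2)$. So the open unit balls determine the closed ones.

The set $\cB(x,1)\cap\cB(z,1)$ is empty if $d(x,z)>2$, consists of the midpoint of $[xz]$ if $d(x,z)=2$, and contains a neighbourhood of that midpoint if $d(x,z)<2$. Thus $d(x,y)=1$ if and only if $\cB(x,1)\cap\cB(z,1)=\{y\}$ for some $z$. So the closed unit balls determine the unit spheres.
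\end{proof}

\begin{Le}\label{top}
If $(2)$ holds, then so do $(1)$ and $(3)$, and the metrics $d$ and $d'$ induce the same topology.
\end{Le}

\begin{proof}
First we check that
\begin{equation}\label{two}
\cB(x,2)=\{z\mid d(x,y)=d(y,z)=1\text{ for some }y\}.
\end{equation}
If $t:=d(x,z)\le2$, a line through $x$ and $z$ meets $S(x,1)$ in points at distances $|t-1|\le1$ and $t+1\ge1$ from $z$. Since $S(x,1)$ is connected, it contains a point at distance $1$ from $z$. The other inclusion is the triangle inequality.

By (2) we may replace $d$ with $d'$ on the right of \eqref{two}. Thus $\cB(x,2)$ is a projection of a closed bounded subset of $(X,d')\times(X,d')$, and so it is $d'$-compact.

Let $z_k\to z$ for $d$. Almost all $z_k$ lie in the $d'$-compact set $\cB(z,2)$. Given $w\ne z$, extend $[wz]$ beyond $z$ to a point $x$ with $d(x,z)<2<d(x,w)$. The $d'$-closed set $\cB(x,2)$ contains almost all $z_k$ and misses $w$, so no subsequence tends to $w$ for $d'$. Hence $z_k\to z$ for $d'$, and the identity $(X,d)\to(X,d')$ is continuous.

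The function $d'(x,\cdot)-1$ is therefore $d$-continuous, and it vanishes exactly on $S(x,1)$. It is negative at $x$, hence on the connected set $B(x,1)$. It is positive somewhere, since $d'$ is unbounded, hence on the whole connected set $X\setminus\cB(x,1)$. This proves (1) and (3).

Finally, the identity restricts to a homeomorphism on the compact set $\cB(x,1)$. By (1) this set is a $d'$-neighbourhood of $x$, so the inverse is continuous at $x$.
\end{proof}

From now on we assume one of the three conditions, and hence all of them. We have to prove that $d'=d$. Topological terms refer to the common topology.

\subsection{Integer distances and $r$-sequences}

\begin{Le}\label{int}
For every $n\in\N$, each of the relations $d(x,y)\le n$, $d(x,y)<n$ and $d(x,y)=n$ is equivalent to the same relation for $d'$. In particular, $|d-d'|<1$.
\end{Le}

\begin{proof}
For the first two relations, cut a segment of either metric into $n$ equal parts and apply (1) or (3) to each part. The third relation is the difference of the first two. For $x\ne y$, the numbers $d(x,y)$ and $d'(x,y)$ lie in the same interval $(n-1,n]$.
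\end{proof}

Thus the metrics have the same \emph{$r$-sequences}, that is, isometric embeddings $\Z\to X$. Joining consecutive terms by segments extends an $r$-sequence to a unique line of either metric.

\begin{definition}
A $d$-line $c$ and a $d'$-line $c'$ are \emph{companions} if $c(k)=c'(k)$ for all $k\in\Z$.
\end{definition}

Every line of either metric has exactly one companion.

\section{Segments}

\subsection{The rhombus}

\begin{Le}\label{rhombus}
Let the Euclidean strip $\R\times[-\varepsilon,\varepsilon]$, where $0<\varepsilon<2$, be isometrically embedded in $(X,d)$. Put $c(t):=(t,0)$ and $I:=(\sqrt{4-\varepsilon^2},\,2)$. Then for all $t\in\R$ and $\ell\in I$ the point $c(t)$ is the $d'$-midpoint of $c(t-\ell)$ and $c(t+\ell)$.
\end{Le}

\begin{figure}[ht]
\begin{picture}(260,72)(-10,-6)
\put(0,30){\line(5,1){120}}
\put(0,30){\line(5,-1){120}}
\put(120,54){\line(5,-1){120}}
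\put(120,6){\line(5,1){120}}
\put(60,42){\line(5,-1){120}}
\put(0,30){\line(1,0){240}}
\multiput(0,30)(120,0){3}{\circle*{3}}
\multiput(120,6)(0,48){2}{\circle*{3}}
\multiput(60,42)(120,-24){2}{\circle*{3}}
\put(-10,28){$x$}
\put(245,28){$z$}
\put(117,59){$u$}
\put(117,-4){$v$}
\put(55,47){$a$}
\put(180,7){$b$}
\put(120,35){$c(t)$}
\end{picture}
\caption{A rhombus with side $2$}\label{fig}
\end{figure}

\begin{proof}
The points
\[x=c(t-\ell),\quad u=(t,\sqrt{4-\ell^2}),\quad z=c(t+\ell),\quad v=(t,-\sqrt{4-\ell^2})\]
are the vertices of a rhombus with side $2$ in the strip (Figure~\ref{fig}). Let $a$ and $b$ be the midpoints of $[xu]$ and $[zv]$. Then $d(a,b)=2$, and $c(t)$ is the midpoint of $a$ and $b$. These statements involve only the distances $1$ and $2$, so by Lemma~\ref{int} they hold for $d'$ as well.

Let $m$ be the $d'$-midpoint of $x$ and $z$. Inequality \eqref{conv} for $d'$, applied at the vertices $x$ and $z$, gives
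\[d'(m,a)\le\tfrac12 d'(z,u)=1,\qquad d'(m,b)\le\tfrac12 d'(x,v)=1.\]
Since $d'(a,b)=2$, the point $m$ is the $d'$-midpoint of $a$ and $b$. Hence $m=c(t)$.
\end{proof}

\subsection{Lines bounding a flat strip}

\begin{Th}\label{strip}
If a $d$-line $c$ bounds a flat strip, then $d'(c(s),c(t))=|s-t|$ for all $s,t\in\R$.
\end{Th}

\begin{proof}
The line $c$ is a pointwise limit of interior lines of the strip, and $d'$ is continuous. So it is enough to treat a line $c$ as in Lemma~\ref{rhombus}.

Fix $t\in\R$ and $\ell\in I$. Each of the points $c(t+k\ell)$, $k\in\Z$, is the $d'$-midpoint of its two neighbours. These points are therefore equally spaced along a local $d'$-geodesic, which is a $d'$-line. If $\ell'$ is the spacing, Lemma~\ref{int} gives $|k\ell'-k\ell|<1$ for all $k$, so $\ell'=\ell$.

The intervals $kI$, $k\in\N$, cover a half-line. Hence $d'=d$ for any two points of $c$ that are far enough apart. In particular, given $t$, for a large integer $N$ we have
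\[d'(c(-N),c(t))=N+t,\qquad d'(c(t),c(N))=N-t.\]
Let $c'$ be the companion of $c$. By uniqueness of $d'$-segments, the only point at these distances from $c(-N)=c'(-N)$ and $c(N)=c'(N)$ is $c'(t)$. Thus $c=c'$.
\end{proof}

\subsection{Recovery of segments}

\begin{Th}\label{segments}
For all $x,y\in X$, the $d$-segment and the $d'$-segment from $x$ to $y$ are the same set.
\end{Th}

\begin{proof}
Let $c$ be a $d$-line through $x$ and $y$, with companion $c'$. We claim that $c(\R)=c'(\R)$. If $c$ bounds a flat strip, this follows from Theorem~\ref{strip}.

Suppose that it does not. For $t\in\R$, let $c_t$ be the companion of the $d'$-line $s\mapsto c'(t+s)$. By Lemma~\ref{int},
\[d(c_t(k),c(k))=d(c'(t+k),c'(k))<|t|+1\qquad(k\in\Z).\]
So the $d$-lines $c_t$ and $c$ stay at bounded distance, and by the flat strip theorem they have the same image. In particular, $c'(t)=c_t(0)\in c(\R)$. Thus $c'(\R)$ is a connected subset of $c(\R)$ containing $c(\Z)$, which proves the claim.

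For either metric, the segment from $x$ to $y$ is now the smallest connected subset of $c(\R)$ containing $x$ and $y$.
\end{proof}

\section{Spheres}

Fix $p\in X$ and $s>0$. Put $S:=S(p,s)$ and $U:=X\setminus\cB(p,s)$, and let $\pi\colon U\to S$ be the radial projection. These objects are defined by $d$. We now examine them in the metric $d'$, writing $\dist'(z,S):=\inf_{a\in S}d'(z,a)$.

\subsection{Radial projection}

\begin{Le}\label{nearest}
For every $z\in U$ we have $\dist'(z,S)=d'(z,\pi(z))$.
\end{Le}

\begin{proof}
Extend $[pz]$ beyond $z$ to a point $y$ with $d(p,y)=s+n$ for some $n\in\N$. Then $d(y,a)\ge n$ for all $a\in S$, with equality for $a=\pi(z)$. By Lemma~\ref{int} the same is true for $d'$. By Theorem~\ref{segments} the point $z$ lies on the $d'$-segment from $y$ to $\pi(z)$. Hence for all $a\in S$
\[d'(z,a)\ge d'(y,a)-d'(y,z)\ge n-d'(y,z)=d'(z,\pi(z)).\qedhere\]
\end{proof}

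\subsection{Recovery of spheres}

\begin{Th}\label{spheres}
The function $d'(p,\cdot)$ is constant on $S$.
\end{Th}

\begin{proof}
For $z\in U$ put $g(z):=d'(p,\pi(z))$. Since $\pi$ is surjective and $U$ is open and connected, it suffices to show that $g$ is constant along every segment contained in $U$. By Theorem~\ref{segments} and Lemma~\ref{nearest},
\begin{equation}\label{g}
g(z)=d'(p,z)-\dist'(z,S).
\end{equation}
In particular, $g$ is Lipschitz for $d'$.

Let $\gamma\colon[0,L]\to U$ be a segment parametrized by $d'$-length, and put
\[z:=\gamma(0),\qquad \rho(t):=d'(p,\gamma(t)),\qquad \lambda:=\frac{d'(z,\pi(z))}{d'(z,p)}\in(0,1).\]
In the metric $d'$, the points $\gamma(\lambda t)$ and $\pi(z)$ lie at the fraction $\lambda$ of the way from $z$ to $\gamma(t)$ and to $p$, respectively. So \eqref{conv} gives
\[\dist'(\gamma(\lambda t),S)\le d'(\gamma(\lambda t),\pi(z))\le\lambda\rho(t).\]
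Substituting this in \eqref{g} and using $g(z)=(1-\lambda)\rho(0)$, we obtain
\[g(\gamma(\lambda t))-g(\gamma(0))\ \ge\ \bigl(\rho(\lambda t)-\rho(0)\bigr)-\lambda\bigl(\rho(t)-\rho(0)\bigr).\]
The function $\rho$ is convex and Lipschitz, so it has a finite right derivative at $0$. The right-hand side is therefore $o(t)$ as $t\to0^+$.

The same argument applies with any point of $\gamma([0,L))$ as the starting point. Thus the Lipschitz function $g\circ\gamma$ has a nonnegative derivative wherever it is differentiable, and so it is nondecreasing. Reversing $\gamma$ shows that it is constant.
\end{proof}

\subsection{Recovery of the metric}

\begin{proof}[Proof of Theorem~\ref{tube}]
The equality $d'=d$ clearly implies (1)--(3). Conversely, assume one of these conditions, and let $m$ be the $d$-midpoint of distinct points $x,y$. By Theorem~\ref{segments}, $m$ lies on the $d'$-segment from $x$ to $y$. By Theorem~\ref{spheres} with $p=m$, we have $d'(m,x)=d'(m,y)$. So the two metrics have the same midpoints.

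A $d$-line $c$ and its companion $c'$ agree on $\Z$. Taking midpoints repeatedly, we see that they agree at all dyadic rationals, and by continuity $c=c'$. Any two points lie on a $d$-line, so $d'=d$.
\end{proof}

As explained in the Introduction, this also proves Theorem~\ref{main}.

\begin{remark}[Busemann spaces]
The proof works when $d$ and $d'$ are proper geodesically complete metrics that are only assumed to be convex, with $d$ connected at infinity. It therefore gives the main theorem of \cite{A3}. Uniqueness of segments and minimality of local geodesics follow from convexity. The flat strip theorem holds with a strip in a strictly convex normed plane in place of a Euclidean strip (Rinow's lemma; see \cite[\S2.2]{A3}).

Only the choice of $u$, $v$ and $I$ in Lemma~\ref{rhombus} changes. Take for $u$ a point of the normed plane at distance $2$ from both $x$ and $z$, and for $v$ its reflection in the point $c(t)$. By compactness and strict convexity, $u\to c(t)$ as $\ell\to2^-$. So the rhombus fits into the strip for all $\ell$ in some interval $I=(\ell_0,2)$, which does not depend on $t$. Since $a-b=u-z$, we still have $d(a,b)=2$.
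\end{remark}

\begin{remark}[Local compactness]
Theorem~\ref{main} remains true without local compactness, which was used only in Lemma~\ref{top}. In that theorem both metrics are connected at infinity, and the lemma then has the following proof.

Formula \eqref{two} holds for both metrics, so under (2) they have the same closed balls of radius $2$. Since $d(x,y)\le1$ if and only if $S(y,1)\subset\cB(x,2)$, and likewise for $d'$, condition (1) follows. Together with (2) it gives (3). Next, let $c$ be a $d$-line and $0<\tau<1$. By (3), the set $B(c(-\tau),1)\cap B(c(\tau),1)$ is a $d'$-neighbourhood of $c(0)$. By $CAT(0)$ comparison it lies in $B(c(0),\sqrt{1-\tau^2})$. Letting $\tau\to1$ and then exchanging the metrics, we see that the topologies agree.
\end{remark}

\end{document}
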